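\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cl}{C^{\rm lift}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title[Centralizer of special flows of bounded variation]{The centralizer of special flows over rotations under roof functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a special flow over an irrational rotation under a roof of bounded variation, the liftable centralizer is either finite or uncountable modulo the flow, and we give the criterion. If the rotation has bounded partial quotients, the whole centralizer is liftable. Over any other rotation this fails for some roof. For the step roofs studied by Conze and Lema\'nczyk, we determine the whole centralizer and decide exactly when it is liftable.
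\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

\head{Special flows over rotations}

Let $\mu$ be Lebesgue measure on $\T=\R/\Z$ and let $Tx=x+\alpha$, where $\alpha=[0;a_1,a_2,\ldots]$ is irrational with convergents $p_n/q_n$. We write $\|t\|$ for the distance from $t$ to $\Z$. For $\varphi:\T\to\R$, we put $\varphi^{(N)}=\sum_{0\le j<N}\varphi\circ T^j$ and $\varphi^{(-N)}=-\varphi^{(N)}\circ T^{-N}$ for $N\ge0$. Functions of bounded variation are taken right-continuous.

In this paper a {\em roof} is a function $f:\T\to\R$ of bounded variation with $\inf f>0$. We put $c=\int f\,d\mu$ and $F=f-c$. The set $X^f=\{(x,y):0\le y<f(x)\}$, with normalized Lebesgue measure, is identified with the quotient of $\T\times\R$ by $(x,y+f(x))\sim(x+\alpha,y)$. If $[x,y]$ denotes the class of $(x,y)$, the special flow $T^f$ is given by $T^f_t[x,y]=[x,y+t]$.

\head{Centralizer and liftable centralizer}

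The {\em centralizer} $C(T^f)$ is the group of measure-preserving automorphisms commuting with the flow. It is Polish for the weak topology. It contains $\cT=\{T^f_t:t\in\R\}$, and a subgroup equal to $\cT$ is called {\em trivial}. The flow is {\em rigid} if $T^f_{t_i}\to Id$ for some $t_i\to\infty$. In that case $C(T^f)/\cT$ is uncountable, see \cite{KL}.

If $\beta\in\T$ and a measurable function $g$ satisfy
\begin{equation}\label{funeq}
\Phi_\beta(x):=f(x+\beta)-f(x)=g(x)-g(x+\alpha)\quad\text{a.e.},
\end{equation}
then $W_{\beta,g}[x,y]=[x+\beta,y+g(x)]$ defines an element of $C(T^f)$. These elements form the {\em liftable centralizer} $\Cl(T^f)$ of Conze and Lema\'nczyk \cite{CL}. Let $\cB_f$ be the group of those $\beta$ for which \eqref{funeq} has a measurable solution. Then $\Cl(T^f)/\cT\simeq\cB_f/\Z\alpha$.

\head{Earlier results}

The main theorem of \cite{CL} concerns the roof $a1_{[0,1/2[}+b1_{[1/2,1[}$, with $a-b=2$ and $a/b\notin\Q+\Q\alpha$. It says that the flow is rigid exactly when $(a_n)$ is unbounded. It also says that $\Cl(T^f)/\cT$ is uncountable if $a_{n+1}$ is unbounded along the even denominators $q_n$, and that $\Cl(T^f)$ is trivial otherwise. The whole centralizer is not determined there. For bounded $(a_n)$, Ratner's property shows that it is at most countable modulo $\cT$ \cite{FLL,KL}.

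Fr\k{a}czek and Lema\'nczyk \cite{FL2} proved that $C(T^f)=\Cl(T^f)$, with finite quotient by $\cT$, when $(a_n)$ is bounded and $f$ is piecewise smooth with non-zero sum of jumps. Step functions do not satisfy this last condition. For smooth roofs the same equality is Question~4 of \cite{CL}. Related results on other systems include the dichotomy between rigidity and minimal self-joinings for three-interval exchanges \cite{FHZ}, the rigidity criterion for square-tiled surfaces \cite{FH}, and the triviality of the centralizer of typical Arnol'd flows \cite{Zh}. For roofs with two values, sufficient conditions for solving \eqref{funeq} in $L^2$ are given in \cite{CM}.

\head{Main results}

We call a function $\varphi$ of bounded variation {\em tame} if
$$\sup_n\ \max_{1\le m\le a_{n+1}}\Big\|\varphi^{(mq_n)}-mq_n\int\varphi\,d\mu\Big\|_\infty<\infty .$$
By the Denjoy--Koksma inequality, {\em every} function of bounded variation is tame when $\alpha$ has bounded partial quotients.

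\begin{thm}\label{main}
Let $\alpha$ be irrational, let $f$ be a roof, and let $\kappa(f)=\liminf_n\|F^{(q_n)}\|_2$.

\noindent 1) The group $\Cl(T^f)/\cT$ is finite if $\kappa(f)>0$, and uncountable if $\kappa(f)=0$.

\smallskip
\noindent 2) Suppose that $f$ is tame.

\noindent 2a) We have $C(T^f)=\Cl(T^f)$, and
$$\cB_f=\Big\{\beta\in\T:\ \sum_{k\ge1}|\hat f(k)|^2\frac{\|k\beta\|^2}{\|k\alpha\|^2}<\infty\Big\}.$$

\noindent 2b) Let $f'$ be a tame roof with the same integral as $f$. Every factor map from $T^f$ to $T^{f'}$ has the form $[x,y]\mapsto[x+\beta,y+g(x)]$ with $g\in L^2$. So the two flows are isomorphic if and only if $f$ is cohomologous to a translate of $f'$.

\noindent 2c) The flow is rigid if $\kappa(f)=0$. Otherwise $C(T^f)/\cT$ is finite.

\smallskip
\noindent 3) Suppose that $(a_n)$ is unbounded and that $f$ is a step function whose jumps are integer multiples of one real number.

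\noindent 3a) The flow is rigid.

\noindent 3b) If $\|F^{(q_n)}\|_2$ stays away from $0$ along a subsequence on which $a_{n+1}\to\infty$, then $\Cl(T^f)$ is meagre in $C(T^f)$ and is not closed.

\noindent 3c) If the discontinuities of $f$ are rational, then $C(T^f)=\Cl(T^f)$ if and only if $f$ is tame.
\end{thm}

For roofs with two values we can describe the centralizer over every rotation. No condition is placed on the two values.

\begin{thm}\label{two}
Let $f=a1_{[0,\gamma[}+b1_{[\gamma,1[}$, where $0<\gamma<1$ and $a\ne b$ are positive. Put
$$\tau_n=\|q_n\gamma\|+\frac{\|q_{n-1}\gamma\|}{a_{n+1}},\qquad \tau=\liminf_n\tau_n .$$
1) $C(T^f)$ is the weak closure of $\cT$.

\noindent 2) $\Cl(T^f)$ is trivial if $\tau>0$, and uncountable modulo $\cT$ if $\tau=0$.

\noindent 3) If $(a_n)$ is bounded and $\tau>0$, then $C(T^f)$ is trivial. In all other cases the flow is rigid.

\noindent 4) If $a_{n+1}\|q_n\gamma\|$ is bounded, then $C(T^f)=\Cl(T^f)$. If $\|q_n\gamma\|$ stays away from $0$ along a subsequence on which $a_{n+1}\to\infty$, then $\Cl(T^f)$ is meagre in $C(T^f)$.
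\end{thm}

For rational $\gamma$ the classification is complete. The roof of \cite{CL} corresponds to $v=2$ below.

\begin{cor}\label{rat}
In Theorem~\ref{two}, let $\gamma$ be rational with denominator $v$ in lowest terms. Let $A_0$ and $A_1$ be the suprema of $a_{n+1}$ over the indices with $v\mid q_n$ and $v\nmid q_n$ respectively, with $\sup\emptyset=0$. Then $C=C(T^f)$ is the closure of $\cT$, and
$$\begin{array}{c|cc}
 & A_1<\infty & A_1=\infty\\ \hline
A_0<\infty & \cT=\Cl=C\quad & \cT=\Cl\subsetneq C\\
A_0=\infty & \cT\subsetneq\Cl=C\quad & \cT\subsetneq\Cl\subsetneq C
\end{array}$$
Each strict inclusion has uncountable index. In all four cases,
$$\beta\in\cB_f\iff\sum_{k\ge1,\ v\nmid k}\frac{\|k\beta\|^2}{k^2\|k\alpha\|^2}<\infty .$$
\end{cor}

The same methods answer Questions 3 and 4 of \cite{CL}.

\begin{thm}\label{smooth}
Let $r\ge1$ be an integer. The equality $C(T^f)=\Cl(T^f)$ holds for all roofs of class $C^r$ if and only if $\inf_{q\ge1}q^r\|q\alpha\|>0$. It holds for all roofs of class $C^\infty$ if and only if $\alpha$ is not a Liouville number. When it fails, it fails for a roof of that class whose liftable centralizer is not closed.
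\end{thm}

Taking $r=1$, we see that {\em the centralizer is liftable for every roof if and only if $\alpha$ has bounded partial quotients}. We do not obtain a necessary and sufficient condition for an individual non-tame roof in general. In particular, the two hypotheses of Theorem~\ref{two}, part 4), leave a gap for some irrational $\gamma$, see Section~\ref{quest}.

The proof of Theorem~\ref{main}, part 2), does not use Ratner's property, and it treats rigid and non-rigid flows together. An element of the centralizer forces the ergodic sums of some $\Phi_\beta$, along one orbit, to avoid a long interval of values most of the time. These sums are almost additive in the Ostrowski digits of the time, and a stopping time argument shows that they cannot cross such an interval. The stopping time is the one in the inequalities of Ottaviani and Hoffmann-J{\o}rgensen. Treating the digits as random variables is familiar from temporal limit theorems, see \cite{BU}.

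Section~\ref{lift} contains two general lemmas on liftable elements, and Section~\ref{prelim} collects estimates on ergodic sums. The three parts of Theorem~\ref{main} are proved in Sections~\ref{size}, \ref{tame} and \ref{rigid}. Section~\ref{twov} deals with roofs with two values, and Section~\ref{quest} lists what remains open. Theorem~\ref{smooth} is proved in the Appendix.

\section{\bf Liftable elements of the centralizer}\label{lift}

For every $N\in\Z$ we have
\begin{equation}\label{class}
[x,y]=[x+N\alpha,\,y-f^{(N)}(x)],
\end{equation}
and these are all the representatives of $[x,y]$. In particular the flow is free.

Let $\cG_f$ be the set of pairs $(\beta,g)$ satisfying \eqref{funeq}. We give it the topology of convergence of $\beta$ in $\T$ and of $g$ in measure, and the product $(\beta,g)(\beta',g')=(\beta+\beta',g'+g(\cdot+\beta'))$. It is a Polish group, since \eqref{funeq} is a closed condition. Weak convergence in $C(T^f)$ is convergence in measure of maps into $X^f\subset\T\times\R$. Hence $(\beta,g)\mapsto W_{\beta,g}$ is a continuous homomorphism. By \eqref{class},
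\begin{equation}\label{times}
W_{\beta,g}=T^f_t\iff(\beta,g)=(N\alpha,\,t-f^{(N)})\ \text{ for some }N\in\Z.
\end{equation}
By ergodicity, $\beta$ determines $g$ up to a constant. This gives the isomorphism $\Cl(T^f)/\cT\simeq\cB_f/\Z\alpha$.

\begin{lem}\label{base}
Let $W$ be a factor map from $T^f$ to $T^{f'}$.

a) There are measurable maps $u:\T\to\T$ and $r:\T\to[0,\sup f']$ such that $w(x)=[x+u(x),r(x)]\in X^{f'}$ satisfies, almost everywhere,
\begin{equation}\label{w}
W[x,y]=T^{f'}_yw(x),\qquad w(x+\alpha)=T^{f'}_{f(x)}w(x).
\end{equation}

b) If $u=\beta$ on a set of positive measure, then $W[x,y]=[x+\beta,y+g(x)]$, where $f'(x+\beta)-f(x)=g(x)-g(x+\alpha)$ a.e.
\end{lem}

\begin{proof}
a) The map $(x,y)\mapsto T^{f'}_{-y}W[x,y]$ on $\T\times\R$ is a.e.\ invariant under each vertical translation. By Fubini's theorem it is a.e.\ a function $w(x)$ of $x$ alone. The second formula follows from $[x+\alpha,y]=[x,y+f(x)]$.

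b) By \eqref{w} and \eqref{class}, $u(x+\alpha)-u(x)\in\Z\alpha$. So the invariant set $\{u\in\beta+\Z\alpha\}$ has full measure, and $w(x)=[x+\beta,g(x)]$ for some measurable $g$. Now \eqref{w} reads $[x+\beta,g(x+\alpha)+f'(x+\beta)]=[x+\beta,g(x)+f(x)]$, and the flow is free.
\end{proof}

The next lemma is our source of non-liftable elements. Its mechanism is that a large ergodic sum goes unnoticed when it is itself a rigidity time. A similar mechanism underlies the examples of Guenais and Parreau \cite{GP}.

\begin{lem}\label{nonlift}
Let $N_i\in\Z$, $t_i\in\R$ and $\sigma_i\to\infty$. Let $K_i:\T\to\Z$ be uniformly bounded measurable functions whose variances stay away from $0$. Suppose that
$$\|N_i\alpha\|\to0,\qquad T^f_{\sigma_i}\to Id,\qquad e_i:=t_i+\sigma_iK_i-f^{(N_i)}\to0\ \text{ in measure}.$$
Then $\Cl(T^f)$ is meagre in its closure. In particular it is meagre in $C(T^f)$ and is not closed.
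\end{lem}

\begin{proof}
By \eqref{class},
$$T^f_{t_i}[x,y]=T^f_{-\sigma_iK_i(x)}[x+N_i\alpha,\,y+e_i(x)].$$
The map $(x,y)\mapsto(x+N_i\alpha,y+e_i(x))$ preserves Lebesgue measure. It tends to the identity in measure, and it sends all of $X^f$ but a set of measure $o(1)$ into $X^f$. Moreover $T^f_{j\sigma_i}\to Id$ for each of the finitely many values $j$ taken by the $-K_i$. Therefore $T^f_{t_i}\to Id$.

A continuous homomorphism between Polish groups with non-meagre image is open \cite[Theorem 1.2.6]{BK}. Suppose that the conclusion fails. Then the $T^f_{t_i}$ have preimages in $\cG_f$ tending to $(0,0)$. By \eqref{times} there are integers $N_i'$ with $f^{(N'_i)}-t_i\to0$ in measure. For $M_i=N_i-N_i'$ we get
$$f^{(M_i)}\circ T^{N'_i}-\sigma_iK_i\to0\quad\text{in measure}.$$
As $\inf f>0$, this gives $M_i=O(\sigma_i)$. By unique ergodicity, $f^{(M_i)}=cM_i+o(\sigma_i)$ uniformly. Hence $K_i-cM_i/\sigma_i\to0$ in measure, and the variance of $K_i$ tends to $0$. This is a contradiction.
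\end{proof}

\section{\bf Preliminaries}\label{prelim}

\head{Reminders on continued fractions}

Only indices $n\ge2$ will matter. Put $\theta_n=q_n\alpha-p_n$ and $\eta_n=|\theta_n|=\|q_n\alpha\|$. Recall that
\begin{gather}
\frac1{2q_{n+1}}<\eta_n<\frac1{q_{n+1}},\qquad \eta_{n-1}=a_{n+1}\eta_n+\eta_{n+1},\qquad q_n\eta_{n-1}+q_{n-1}\eta_n=1,\notag\\
\|k\alpha\|\ge\eta_{n-1}>\frac1{2q_n}\quad\text{for }0<|k|<q_n.\label{sep}
\end{gather}
In particular $q_n\eta_n<1/a_{n+1}$ and $q_{n-1}\eta_n<1/2$.

Let $\langle t\rangle\in[-\frac12,\frac12[$ be congruent to $t$ modulo $1$. The vectors $v(k)=(k,\langle k\alpha\rangle)$ belong to the lattice $\Lambda=\{(k,k\alpha-p):k,p\in\Z\}$, on which the determinant takes integer values. The vectors $v(q_n)$ and $v(q_{n-1})$ form a basis of $\Lambda$. By Cramer's rule, every integer $k$ can be written
\begin{equation}\label{cramer}
k=lq_n+l'q_{n-1},\quad |l|\le|k|\eta_{n-1}+q_{n-1}\|k\alpha\|,\quad |l'|\le|k|\eta_n+q_n\|k\alpha\|.
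\end{equation}

The following is a weak form of a lemma of Kraaikamp and Liardet \cite{KrL}, which plays the same role in \cite{CL}.

\begin{lem}\label{KrL}
If $a_{n+1}\|q_n\beta\|\to0$, then $\beta\in\Z\alpha$.
\end{lem}

\begin{proof}
Let $\delta_n=\langle q_n\beta\rangle$. The integer $\delta_{n+1}-a_{n+1}\delta_n-\delta_{n-1}$ tends to $0$. So for large $n$, $(\delta_n)$ satisfies the recurrence whose solutions are spanned by $(q_n)$ and $(\theta_n)$. Since it is bounded, $\delta_n=\lambda\theta_n$ for some $\lambda$. Then $\pm\lambda=q_{n+1}\delta_n-q_n\delta_{n+1}$ is an integer, and $q_n(\beta-\lambda\alpha)=0$ in $\T$ for all large $n$. As consecutive denominators are coprime, $\beta=\lambda\alpha$.
\end{proof}

\head{Reminders on ergodic sums}

Let $\varphi$ have bounded variation and put $V=\Var\varphi$. If $\varphi$ has zero mean, the Denjoy--Koksma inequality gives $\|\varphi^{(q_n)}\|_\infty\le V$.

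\begin{lem}\label{shift}
a) For $0\le N\le q_n$ and all $x,d$,
$$|\varphi^{(N)}(x+d)-\varphi^{(N)}(x)|\le(1+2q_n\|d\|)V.$$

b) For $1\le m\le a_{n+1}$ and all $x,\beta$,
$$|\varphi^{(mq_n)}(x+\beta)-\varphi^{(mq_n)}(x)|\le6(1+a_{n+1}\|q_n\beta\|)V.$$
\end{lem}

\begin{proof}
a) We may assume $0<d\le\frac12$. By \eqref{sep}, each point lies in at most $1+2q_nd$ of the arcs $]x+j\alpha,x+j\alpha+d]$, $0\le j<N$.

b) Choose $0\le k<q_n$ such that $kp_n/q_n$ is a multiple of $1/q_n$ nearest to $\beta$ in $\T$. Then
\begin{equation}\label{approx}
\beta=k\alpha+d,\qquad |d|\le\|q_n\beta\|/q_n+\eta_n\le2/q_n.
\end{equation}
Let $N=mq_n\le q_{n+1}$. By a) at level $n+1$, translation by $d$ changes $\varphi^{(N)}$ by at most $(3+4a_{n+1}\|q_n\beta\|)V$. Next,
$$\varphi^{(N)}(x+k\alpha)-\varphi^{(N)}(x)=\varphi^{(k)}(x+N\alpha)-\varphi^{(k)}(x).$$
Since $\|N\alpha\|<1/q_n$, part a) bounds this by $3V$.
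\end{proof}

\head{Fourier coefficients of ergodic sums}

We write $e(t)=e^{2\pi it}$ and use $2\|t\|\le|\sin\pi t|\le\pi\|t\|$. For $k\ne0$ we have $|\hat\varphi(k)|\le V/(2\pi|k|)$ and
\begin{equation}\label{four}
|\widehat{\varphi^{(N)}}(k)|=|\hat\varphi(k)|\,\frac{|\sin\pi Nk\alpha|}{|\sin\pi k\alpha|}.
\end{equation}
In particular, for $N\ge1$,
\begin{equation}\label{lower}
|\widehat{\varphi^{(N)}}(k)|\ge\frac2\pi N|\hat\varphi(k)|\quad\text{if }N\|k\alpha\|\le\frac12 .
\end{equation}
Put
$$\rho_n(k)=\frac1{(1+|k|/q_n)(1+q_n\|k\alpha\|)},\qquad I_n(M)=\Big\{k:|k|\le Mq_n,\ \|k\alpha\|\le\frac M{q_n}\Big\}.$$
By \eqref{sep}, the points $(k/q_n,q_n\langle k\alpha\rangle)$ are $\frac12$-separated in the plane. So each unit square contains a bounded number of them. For $M\ge1$ it follows, with absolute constants, that
\begin{equation}\label{box}
\#I_n(M)=O(M^2),\qquad\sum_{k\notin I_n(M)}\rho_n(k)^2=O(1/M).
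\end{equation}
From \eqref{four} and \eqref{sep} we also get
\begin{align}
|\widehat{\varphi^{(N)}}(k)|&\le4|k\hat\varphi(k)|\,\rho_n(k)&&\text{if }|k|\ge q_n,\ 0\le N\le q_n,\label{high}\\
(q_n\|k\alpha\|)^{-1}&\le6\rho_n(k)&&\text{if }0<|k|<q_n.\label{low}
\end{align}

\begin{lem}\label{freq}
Let $\varphi$ have zero mean and let $\kappa>0$. There are $\kappa'>0$ and an integer $R\ge1$ with the following property. If $\|\varphi^{(q_n)}\|_2\ge\kappa$, then there is $k_n\ge1$ such that
$$|\widehat{\varphi^{(q_n)}}(k_n)|\ge\kappa',\qquad k_n\le Rq_n,\qquad\|k_n\alpha\|\le R\eta_n.$$
Moreover $k_n=lq_n+l'q_{n-1}$ with $|l|\le R$ and $|l'|\le2R/a_{n+1}$.
\end{lem}

\begin{proof}
By \eqref{four} and $\|kq_n\alpha\|\le|k|\eta_n$,
\begin{equation}\label{both}
|\widehat{\varphi^{(q_n)}}(k)|\le V\min\Big(\frac{q_n}{|k|},\frac{\eta_n}{\|k\alpha\|}\Big).
\end{equation}
With \eqref{high} and \eqref{low}, this gives $|\widehat{\varphi^{(q_n)}}(k)|\le6V\rho_n(k)$ for all $k$. By \eqref{box}, for some $M$ depending only on $V/\kappa$, the frequencies in $I_n(M)$ contribute at least $\kappa^2/2$ to $\|\varphi^{(q_n)}\|_2^2$. Their number is bounded, so one coefficient has modulus at least some $\kappa'(V,\kappa)>0$. As $\varphi$ is real, we may take its frequency positive. The other assertions follow from \eqref{both} and \eqref{cramer}, with any integer $R\ge\max(1,V/\kappa')$.
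\end{proof}

\section{\bf Size of the liftable centralizer, proof of part 1) of Theorem~\ref{main}}\label{size}

If $\beta\in\cB_f$, then $\Phi_\beta^{(N)}=g-g(\cdot+N\alpha)$. Hence
\begin{equation}\label{meas}
\Phi_\beta^{(N)}\to0\ \text{ in measure as }\|N\alpha\|\to0.
\end{equation}
As in \cite{CL}, we test this on Fourier coefficients. We begin with the indices where $a_{n+1}$ is large.

\begin{lem}\label{cusp}
Let $\beta\in\cB_f$, $R\ge1$ and $\kappa'>0$. Let $n$ run through an infinite set of indices for which $a_{n+1}\ge2R$ and there is an integer $1\le l\le R$ with
$$q_n|\hat f(lq_n)|\ge\kappa',\qquad\|lq_n\beta\|\ge\|q_n\beta\|.$$
Then $a_{n+1}\|q_n\beta\|\to0$ along this set.
\end{lem}

\begin{proof}
Put $\xi_n=a_{n+1}\|q_n\beta\|$, $m=\lfloor a_{n+1}/2R\rfloor\ge a_{n+1}/4R$ and $N=mq_n$. Then $N\|lq_n\alpha\|\le\frac12$, and \eqref{lower} gives
$$\|\Phi_\beta^{(N)}\|_1\ge\frac2\pi N\,|\hat f(lq_n)|\,|e(lq_n\beta)-1|\ge\frac{\kappa'}{2R}\,\xi_n.$$
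By Lemma~\ref{shift} b), the functions $\Phi_\beta^{(N)}/(1+\xi_n)$ are uniformly bounded. By \eqref{meas} they tend to $0$ in measure, hence in $L^1$. Thus $\xi_n/(1+\xi_n)\to0$.
\end{proof}

\begin{prop}\label{finite}
Assume that $\kappa(f)>0$.

a) There is an integer $D\ge1$ such that $\|q_nD\beta\|\to0$ for every $\beta\in\cB_f$.

b) If $\beta\in\cB_f$ and $\|q_n\beta\|\to0$, then $\beta\in\Z\alpha$.
\end{prop}

\begin{proof}
Lemma~\ref{freq}, applied to $F$, provides $R$, $\kappa'$, and frequencies $k_n$ for all large $n$.

a) Let $\beta\in\cB_f$. The functions $\Phi_\beta^{(q_n)}=F^{(q_n)}(\cdot+\beta)-F^{(q_n)}$ are uniformly bounded and tend to $0$ in measure. Their coefficient at $k_n$ has modulus at least $4\kappa'\|k_n\beta\|$. Therefore $\|k_n\beta\|\to0$.

For large $n$, define $i$ and $j$ by
$$q_i\le\frac{q_n}{4R}<q_{i+1},\qquad q_j\le4Rq_n<q_{j+1}.$$
Both tend to infinity with $n$, and
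$$k_i\le\frac{q_n}4,\quad\|k_i\alpha\|\le\frac{4R^2}{q_n},\qquad k_j\le4R^2q_n,\quad\|k_j\alpha\|\le\frac1{4q_n}.$$
The vectors $v(k_i)$ and $v(k_j)$ are not collinear. Otherwise both would be integer multiples of a vector $(k,k\alpha-p)$ with $0<k\le q_n/4$ and $|k\alpha-p|\le1/(4q_n)$, contrary to \eqref{sep}. So their determinant $\Delta$ is a non-zero integer, and $|\Delta|\le17R^4$.

The determinants of $v(q_n)$ with $v(k_i)$ and with $v(k_j)$ are integers of modulus at most $5R^2$. By Cramer's rule, $\Delta q_n$ is a combination of $k_i$ and $k_j$ with these integers as coefficients, up to sign. Hence $\|\Delta q_n\beta\|\to0$, and we can take $D=(17R^4)!$.

b) Along the indices with $a_{n+1}\le2R$ we clearly have $a_{n+1}\|q_n\beta\|\to0$. If $a_{n+1}>2R$, then $k_n=lq_n$ with $1\le l\le R$, and $q_n|\hat f(lq_n)|\ge\kappa'$. Also $\|lq_n\beta\|=l\|q_n\beta\|$ for large $n$. So Lemma~\ref{cusp} gives $a_{n+1}\|q_n\beta\|\to0$ along these indices too. We conclude by Lemma~\ref{KrL}.
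\end{proof}

\head{Proof of part 1)}

If $\kappa(f)>0$, Proposition~\ref{finite} shows that $D\beta\in\Z\alpha$ for all $\beta\in\cB_f$. Hence $\cB_f/\Z\alpha$ has at most $D^2$ elements.

The case $\kappa(f)=0$ is contained in the Appendix of \cite{CL}, and we recall the argument. Choose $(n_i)$ with $\sum_i\|F^{(q_{n_i})}\|_2<\infty$ and $\eta_{n_{i+1}}\le\eta_{n_i}/4$. For $\varepsilon\in\{0,1\}^{\mathbb N}$, put $N_j=\sum_{i\le j}\varepsilon_iq_{n_i}$. The pairs $(N_j\alpha,-F^{(N_j)})\in\cG_f$ converge in $\T\times L^2$. So $\cB_f$ contains the uncountably many points $\sum_i\varepsilon_i\theta_{n_i}$. \qed

\section{\bf Tame roofs, proof of part 2) of Theorem~\ref{main}}\label{tame}

\head{Ostrowski digits}

Each integer $0\le j<q_n$ has a unique expansion $j=\sum_{i<n}b_iq_i$ such that $0\le b_0<a_1$, $0\le b_i\le a_{i+1}$, and $b_{i-1}=0$ whenever $b_i=a_{i+1}$. Put $j^{[m]}=\sum_{i\ge m}b_iq_i$. For $m\ge2$,
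\begin{equation}\label{tail}
0\le j-j^{[m]}<q_m,\qquad\|j^{[m]}\alpha\|\le\sum_{i\ge m}a_{i+1}\eta_i=\eta_{m-1}+\eta_m\le\frac2{q_m}.
\end{equation}

Fix $p\ge2$. Let $E_n=\{0\le j<q_n:j=j^{[p]}\}$, and let $\PP_n$ be the uniform probability on $E_n$. Note that $E_{p-1}=E_p=\{0\}$. For $n\ge p$, the map $j\mapsto j^{[p]}$ from $[0,q_n[$ onto $E_n$ is at most $q_p$-to-one, so $\#E_n\ge q_n/q_p$.

The rules for the digits have the following consequence, for $p\le m<n$.

\smallskip
\noindent (M) {\em Under $\PP_n$, conditionally on $j^{[m]}$, the law of $j-j^{[m]}$ is $\PP_m$ if $b_m<a_{m+1}$, and $\PP_{m-1}$ if $b_m=a_{m+1}$.}

\begin{lem}\label{good}
Let $K\subset\T$ have positive measure. There are $p\ge2$ and a set of positive measure of points $x\in K$ such that $\PP_n(x+j\alpha\notin K)\le\frac18$ for all $n\ge p$.
\end{lem}

\begin{proof}
Let $\epsilon=1/136$ and let $x_0$ be a density point of $K$. Take $p$ so large that the arc $J$ with centre $x_0$ and radius $4/q_p$ satisfies $\mu(J\setminus K)<\epsilon\mu(J)/4$. Apply the maximal ergodic inequality to the first return map to $J$. Outside a subset of $J$ of measure less than $\mu(J)/4$, every initial segment of the orbit under this map has a proportion at most $\epsilon$ of points outside $K$. Hence this holds for a set of positive measure of points $x$ within distance $2/q_p$ of $x_0$.

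Fix such an $x$ and let $n\ge p$. By \eqref{tail}, $x+j\alpha\in J$ for all $j\in E_n$. By \eqref{sep}, the number of $0\le j<q_n$ with $x+j\alpha\in J$ is at most $1+16q_n/q_p\le17\,\#E_n$. So at most $17\epsilon\,\#E_n=\#E_n/8$ of them have $x+j\alpha\notin K$. The case $n=p$ shows that $x\in K$.
\end{proof}

\head{Tame ergodic sums cannot cross a gap}

\begin{prop}\label{gap}
Let $\varphi$ be tame with zero mean. Let $B\ge5\Var\varphi$ be a bound for all the norms $\|\varphi^{(mq_n)}\|_\infty$, $1\le m\le a_{n+1}$. Fix $x\in\T$, $p\ge2$ and $A>0$, and put $S(j)=\varphi^{(j)}(x)$. Assume that
\begin{equation}\label{hyp}
\PP_n\big(A<|S|\le3A+3B\big)\le\tfrac18\quad\text{for all }n\ge p.
\end{equation}
Then $\PP_n(|S|>A)\le\frac13$ for all $n\ge p$, and $\varphi=g-g\circ T$ for some $g\in L^2$.
\end{prop}

\begin{proof}
Let $j\in E_n$ and $p\le m<n$. The choice of $B$ gives
\begin{equation}\label{step}
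|S(j^{[m]})-S(j^{[m+1]})|\le B.
\end{equation}
We have $S(j)-S(j^{[m]})=\varphi^{(j-j^{[m]})}(x+j^{[m]}\alpha)$. So \eqref{tail} and Lemma~\ref{shift} a) give
\begin{equation}\label{add}
|S(j)-S(j^{[m]})-S(j-j^{[m]})|\le B.
\end{equation}

We prove the first assertion by induction on $n$. It is trivial for $E_{p-1}=E_p=\{0\}$. Assume that it holds for the indices smaller than $n$. For $t\ge0$, let
$$\Omega_t=\Big\{j\in E_n:\max_{p\le m\le n}|S(j^{[m]})|>t\Big\}\supset\{|S|>t\}.$$
For $j\in\Omega_t$, let $m$ be the largest index with $|S(j^{[m]})|>t$. Since $j^{[n]}=0$, we have $m<n$. By \eqref{step}, $t<|S(j^{[m]})|\le t+B$.

The event that this index equals $m$ depends only on $j^{[m]}$. By (M) and the induction hypothesis, $|S(j-j^{[m]})|\le A$ with conditional probability at least $\frac23$. Using \eqref{add}, we obtain
\begin{equation}\label{ott}
\PP_n\big(\Omega_t\cap\{t-A-B<|S|\le t+A+2B\}\big)\ge\tfrac23\,\PP_n(\Omega_t).
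\end{equation}
For $t=2A+B$, \eqref{hyp} and \eqref{ott} give $\PP_n(\Omega_t)\le\frac3{16}$. Hence
$$\PP_n(|S|>A)\le\tfrac18+\tfrac3{16}<\tfrac13,$$
which completes the induction.

Now \eqref{ott} holds for all $n\ge p$ and $t\ge0$. It implies
$$\PP_n(|S|>t+A+2B)\le\tfrac13\,\PP_n(\Omega_t)\le\tfrac12\,\PP_n(|S|>t-A-B).$$
So the tails of $S$ decay exponentially, uniformly in $n$, and the second moments of $S$ under $\PP_n$ are bounded. Since $|S(j)-S(j^{[p]})|\le q_p\|\varphi\|_\infty$ and $j\mapsto j^{[p]}$ is at most $q_p$-to-one, we get
$$M:=\sup_n\frac1{q_n}\sum_{0\le j<q_n}S(j)^2<\infty .$$
For fixed $N\ge1$, the function $\varphi^{(N)}$ is Riemann integrable. By equidistribution,
$$\|\varphi^{(N)}\|_2^2=\lim_n\frac1{q_n}\sum_{0\le j<q_n-N}\big(S(j+N)-S(j)\big)^2\le4M.$$
Thus the ergodic sums of $\varphi$ are bounded in $L^2$. Any weak limit point $g$ of their Ces\`aro means satisfies $\varphi=g-g\circ T$.
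\end{proof}

\begin{cor}\label{L2}
If $\varphi$ is tame with zero mean and $\varphi=g-g\circ T$ with $g$ measurable, then $g\in L^2$.
\end{cor}

\begin{proof}
Choose $A$ such that $K=\{|g|\le A/2\}$ has positive measure. Take $p$ and $x$ from Lemma~\ref{good}, with $\varphi^{(j)}(x)=g(x)-g(x+j\alpha)$ for all $j$. Then \eqref{hyp} holds, so there is a solution in $L^2$. Two solutions differ by a constant.
\end{proof}

\head{Proof of part 2)}

We start with 2b). Let $W$ be a factor map from $T^f$ to $T^{f'}$, and let $u,r,w$ be as in Lemma~\ref{base}. The functions $f-f'(\cdot+\beta)$, $\beta\in\T$, are tame with zero mean, and one constant $B$ serves for all of them in Proposition~\ref{gap}. Put $A=\sup f'$, choose an integer $L$ with $L\inf f'>4A+3B$, and let
$$\delta=\min_{1\le k\le L}\|k\alpha\|>0.$$
There is an arc of length less than $\delta$ whose preimage $K$ under $u$ has positive measure.

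Take $p$ and $x\in K$ from Lemma~\ref{good}. We may require that the second formula of \eqref{w} holds along the orbit of $x$. By the ergodic theorem, we may also require that the sequence $u(x+j\alpha)$ is equidistributed with respect to $u_*\mu$. Put
$$\beta=u(x),\qquad\varphi=f-f'(\cdot+\beta),\qquad S(j)=\varphi^{(j)}(x).$$

For $j\ge0$, \eqref{w} gives $w(x+j\alpha)=[x+\beta,\,r(x)+f^{(j)}(x)]$. So \eqref{class} applies to this point with some integer $N=j+\psi_j$, and
\begin{gather*}
u(x+j\alpha)=\beta+\psi_j\alpha,\\
S(j)=f'^{(\psi_j)}(x+\beta+j\alpha)+r(x+j\alpha)-r(x).
\end{gather*}
Suppose that $x+j\alpha\in K$. Then $\|\psi_j\alpha\|<\delta$, so there are only two possibilities:
\begin{itemize}
\item $\psi_j=0$, and then $|S(j)|\le A$;
\item $|\psi_j|>L$, and then $|S(j)|\ge L\inf f'-A>3A+3B$.
\end{itemize}
By the choice of $x$, condition \eqref{hyp} holds. Proposition~\ref{gap} now gives
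$$\PP_n(\psi_j=0)\ge1-\tfrac13-\tfrac18>\tfrac12\quad\text{for all }n\ge p.$$
Thus $u(x+j\alpha)=\beta$ for at least $q_n/(2q_p)$ integers $0\le j<q_n$. Since $\{\beta\}$ is closed, equidistribution yields $\mu\{u=\beta\}\ge1/(2q_p)$.

By Lemma~\ref{base} b), $W$ has the required form and $f'(\cdot+\beta)-f=g-g\circ T$. By Corollary~\ref{L2}, $g\in L^2$. Conversely, any solution of this equation defines an isomorphism. This proves 2b).

Taking $f'=f$ gives $C(T^f)=\Cl(T^f)$. By Corollary~\ref{L2}, $\beta\in\cB_f$ if and only if \eqref{funeq} has a solution in $L^2$. This is the convergence of the series in 2a).

If $\kappa(f)=0$, then $T^f_{cq_n}=W_{q_n\alpha,-F^{(q_n)}}$ tends to $Id$ along a subsequence. If $\kappa(f)>0$, then $C(T^f)/\cT$ is finite by 1) and 2a). This proves 2c). \qed

\section{\bf Rigidity under step roofs, proof of part 3) of Theorem~\ref{main}}\label{rigid}

Let the jumps of $f$ belong to $s\Z$, with $s>0$. Let $n$ run through a subsequence on which $a_{n+1}\to\infty$. We write
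$$f^{(q_n)}=r_n+sK_n,\qquad r_n=f^{(q_n)}(0).$$
The functions $K_n$ are integer-valued, and they are uniformly bounded by the Denjoy--Koksma inequality. The function $f^{(q_n)}$ has $O(q_n)$ discontinuities. It is constant on the arc of length $m\eta_n$ running through $x,x+\theta_n,\ldots,x+m\theta_n$, except for $x$ in a set of measure $O(mq_n\eta_n)$. Hence, uniformly in $m\ge1$,
\begin{equation}\label{mult}
\mu\big\{f^{(mq_n)}\ne mr_n+msK_n\big\}=O(m/a_{n+1}).
\end{equation}

\head{Proof of 3a)}

The weak limit \eqref{weak} below is of the type found in \cite{FL1}. The iteration that follows it extends an argument of Ryzhikov, presented in \cite{CL} for the law $\frac12(\delta_{-1}+\delta_1)$.

We view the $T^f_t$ as operators on $L^2(X^f)$ and put $U=T^f_s$. For a finitely supported probability $\nu$ on $\Z$, we write $\nu(U^m)=\sum_j\nu(j)U^{mj}$. Passing to a subsequence, we may assume that the law of $K_n$ tends to some $P$, and that $r_n$ converges modulo $s$.

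We have $s(K_n\circ T-K_n)=f\circ T^{q_n}-f$, which tends to $0$ in measure. So every weak limit of $1_{\{K_n=j\}}$ is $T$-invariant, and therefore $1_{\{K_n=j\}}\to P(j)$ weakly. Fix $m\ge1$. By \eqref{mult} and \eqref{class}, outside a set of measure $o(1)$,
$$T^f_{mr_n}[x,y]=T^f_{-msK_n(x)}[x+mq_n\alpha,y].$$
Since $\|mq_n\alpha\|\to0$, it follows that
\begin{equation}\label{weak}
T^f_{mr_n}\to P(U^{-m})\quad\text{weakly}.
\end{equation}
Taking adjoints, we see that this holds for all $m\in\Z$.

Let $Q$ be the law of the difference of two independent variables of law $P$. By \eqref{weak},
$$\lim_n\lim_{n'}T^f_{m(r_{n'}-r_n)}=P(U^{-m})P(U^m)=Q(U^m).$$
The differences $r_{n'}-r_n$ approach $s\Z$, and the flow is strongly continuous. So a diagonal argument gives integers $\ell_i\to\infty$ such that $U^{m\ell_i}\to Q(U^m)$ weakly for all $m\in\Z$.

Let $\mathcal L$ be the weakly closed set of limit points of $U^\ell$ as $\ell\to+\infty$. Let $Q_k$ be the law of a product of $k$ independent variables of law $Q$. We claim that $Q_k(U^m)\in\mathcal L$ for all $k,m\ge1$. This has been shown for $k=1$, and the induction step is
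$$Q_k(U^{m\ell_i})=\sum_jQ_k(j)U^{mj\ell_i}\ \longrightarrow\ \sum_jQ_k(j)Q(U^{mj})=Q_{k+1}(U^m).$$
Since $Q(0)=\sum_jP(j)^2>0$, we have $Q_k(0)\to1$. Therefore $Id\in\mathcal L$. In other words, there are integers $m_i\to\infty$ with $T^f_{sm_i}\to Id$. \qed

\head{Proof of 3b)}

Take the subsequence given in the hypothesis. The variance of $K_n$ equals $\|F^{(q_n)}\|_2^2/s^2$, so it stays away from $0$. With $m_i$ as above, choose $n_i$ in the subsequence such that $m_i/a_{n_i+1}\to0$. By \eqref{mult}, Lemma~\ref{nonlift} applies with $N_i=m_iq_{n_i}$, $t_i=m_ir_{n_i}$, $\sigma_i=sm_i$ and the functions $K_{n_i}$. \qed

\head{Proof of 3c)}

Let $f$ have jumps $s_j$ at points $\gamma_j\in\frac1v\Z$. Let $\omega(x)=\{x\}-\frac12$, so that $\Var\omega=2$ and $F=-\sum_js_j\,\omega(\cdot-\gamma_j)$. The signed measure $\nu_n=\sum_js_j\delta_{q_n\gamma_j}$ on $\T$ depends only on $q_n$ modulo $v$.

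If $\nu_n=0$, the jumps at the points with a given value of $q_n\gamma_j$ add up to $0$. Then
$$F=\sum_js_j\big(\omega(\cdot-\gamma_j')-\omega(\cdot-\gamma_j)\big),\qquad\text{with }q_n(\gamma_j-\gamma'_j)\in\Z.$$
By Lemma~\ref{shift} b), $\|F^{(mq_n)}\|_\infty\le12\sum_j|s_j|$ for $1\le m\le a_{n+1}$.

If $\nu_n\ne0$, then $\hat\nu_n(l)=2\pi ilq_n\hat f(lq_n)$ is non-zero for some $1\le l\le v$. Only finitely many measures occur, so $q_n|\hat f(lq_n)|\ge\kappa'$ for a constant $\kappa'>0$. If moreover $a_{n+1}\ge2v$, then \eqref{lower} gives $\|F^{(q_n)}\|_2\ge2\kappa'/\pi$.

If $f$ is not tame, $a_{n+1}$ must therefore be unbounded along the indices with $\nu_n\ne0$, and 3b) applies. If $f$ is tame, 2a) applies. \qed

\section{\bf Roofs with two values, proof of Theorem~\ref{two}}\label{twov}

Put $s=a-b$. Then
\begin{equation}\label{Ftwo}
F=s\big(\omega(\cdot-\gamma)-\omega\big),\qquad\frac{2|s|}\pi\|k\gamma\|\le|k\hat f(k)|\le|s|\,\|k\gamma\|.
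\end{equation}
By Lemma~\ref{shift} b),
\begin{equation}\label{Fbound}
\|F^{(mq_n)}\|_\infty\le12|s|\,(1+a_{n+1}\|q_n\gamma\|)\quad\text{for }1\le m\le a_{n+1}.
\end{equation}
In this section, $\ll$ hides a constant depending only on $s$.

\begin{lem}\label{tau}
Along any subsequence, $\|F^{(q_n)}\|_2\to0$ if and only if $\tau_n\to0$.
\end{lem}

\begin{proof}
Suppose that $\|F^{(q_n)}\|_2\ge\kappa>0$, and take $k_n$ from Lemma~\ref{freq}. Then $\|k_n\gamma\|\le2R\tau_n$. By \eqref{Ftwo} and the Denjoy--Koksma inequality for $\omega$,
$$\kappa'\le|\widehat{F^{(q_n)}}(k_n)|\le2|s|\,|e(k_n\gamma)-1|\ll R\tau_n.$$
So $\tau_n$ is bounded below in terms of $\kappa$.

Conversely, we show that $\tau_n\ll\epsilon_n:=\|F^{(q_n)}\|_2$. Apply \eqref{four} with $N=q_n$ and $k=q_{n-1}$. Since $q_{n-1}\eta_n<\frac12$, we get
$$\epsilon_n\gg\|q_{n-1}\gamma\|\,\eta_n/\eta_{n-1}\gg\|q_{n-1}\gamma\|/a_{n+1}.$$
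If $a_{n+1}\ge2$, then \eqref{lower} with $k=q_n$ gives $\|q_n\gamma\|\ll\epsilon_n$. If $a_{n+1}=1$, then \eqref{lower} with $k=q_{n+1}\le2q_n$ gives $\|q_{n+1}\gamma\|\ll\epsilon_n$. In that case $\|q_n\gamma\|\le\|q_{n+1}\gamma\|+\|q_{n-1}\gamma\|\ll\epsilon_n$.
\end{proof}

\begin{lem}\label{series}
Assume that $\tau>0$ or that $\gamma$ is rational. Then $\beta\in\cB_f$ if and only if
\begin{equation}\label{ser}
\sum_{k\ge1}\frac{\|k\gamma\|^2\,\|k\beta\|^2}{k^2\,\|k\alpha\|^2}<\infty .
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{ser} means that \eqref{funeq} has a solution in $L^2$. By Corollary~\ref{L2}, it suffices to show that $\Phi_\beta$ is tame whenever $\beta\in\cB_f$.

Under either assumption there is $\epsilon>0$ such that each large $n$ satisfies $a_{n+1}\|q_n\gamma\|\le1/\epsilon$ or $\|q_n\gamma\|\ge\epsilon$. For indices of the first kind we use \eqref{Fbound}, and this covers all indices with $a_{n+1}=1$ if $\epsilon\le1$. For the remaining indices, Lemma~\ref{cusp} with $R=l=1$ shows that $a_{n+1}\|q_n\beta\|$ is bounded, and we use Lemma~\ref{shift} b).
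\end{proof}

\head{Proof of parts 2), 3) and 4)}

By Lemma~\ref{tau}, $\kappa(f)=0$ if and only if $\tau=0$. So the case $\tau=0$ of part 2) follows from Theorem~\ref{main}, part 1).

Let $\tau>0$ and $\beta\in\cB_f$. The three integers $k=q_{n-1}$, $q_n$, $q_n+q_{n-1}$ satisfy $k\|k\alpha\|\le4$. By \eqref{ser}, $\|k\gamma\|\,\|k\beta\|\to0$ for each of them. Each of the three is the sum or the difference of the other two. For large $n$ we have $\|q_n\gamma\|+\|q_{n-1}\gamma\|\ge\tau/2$, so at most one of them has $\|k\gamma\|<\tau/6$. Thus two of them have $\|k\beta\|=o(1)$, and it follows that $\|q_n\beta\|\to0$. By Proposition~\ref{finite} b), $\beta\in\Z\alpha$. This proves 2).

If $(a_n)$ is bounded, part 3) follows from 2) and Theorem~\ref{main}, parts 2a) and 2c). If $(a_n)$ is unbounded, it follows from Theorem~\ref{main}, part 3a).

The first assertion of 4) follows from \eqref{Fbound} and Theorem~\ref{main}, part 2a). The second follows from Lemma~\ref{tau} and Theorem~\ref{main}, part 3b). \qed

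\head{Proof of part 1) for unbounded partial quotients}

We use the version for flows of King's weak closure theorem, due to Janvresse, de la Rue and Ryzhikov \cite[Definition 3.1 and Theorem 5.2]{JRR}. A flow $(T_t)$ has {\em rank one} if there are towers of disjoint sets $Y_j,T_{\sigma_j}Y_j,\ldots,T_{\sigma_j}^{h_j-1}Y_j$ such that the associated partitions converge to the partition into points, $\sigma_j/\sigma_{j+1}\in\mathbb N$, $\sigma_j\to0$ and $\sigma_jh_j\to\infty$. The theorem says that every automorphism commuting with a rank-one flow is a weak limit of elements of the flow.

Let $n=n_j$ run through a subsequence on which $a_{n+1}\to\infty$. By \eqref{sep}, there is an open arc $J$ of length $\eta_{n-1}$ which contains no point $-i\alpha$, $0\le i<q_n$, and whose closure contains $\gamma$. The arcs $J+i\alpha$, $0\le i<q_n$, are disjoint. None of them contains $0$, and for $i\ge1$ none contains $\gamma$. So $f$ is constant on each $J+i\alpha$, $1\le i<q_n$. These arcs have total length $(q_n-1)\eta_{n-1}$, which tends to $1$.

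Let $H$ be the value of $f^{(q_n-1)}$ on $J+\alpha$. Put
$$\sigma_j=2^{-j},\qquad h_j=\lfloor H/\sigma_j\rfloor,\qquad Y_j=(J+\alpha)\times[0,\sigma_j[.$$
For large $j$, the levels $T^f_{i\sigma_j}Y_j$, $0\le i<h_j$, are disjoint and fill $X^f$ up to measure $o(1)$. The levels which cross the roof have total measure $O(\sigma_j)$. The others are rectangles with sides $\eta_{n-1}$ and $\sigma_j$. Hence $T^f$ has rank one, and the theorem applies. \qed

\head{Proof of part 1) for bounded partial quotients}

By 3) we may assume that $\tau=0$. Then $\|q_n\gamma\|+\|q_{n-1}\gamma\|\to0$ along a subsequence. Along it, \eqref{cramer} shows that $\|k\gamma\|\to0$ uniformly on $I_n(M)$ for each $M$. With \eqref{box}, this gives
\begin{equation}\label{small}
\sum_k\|k\gamma\|^2\rho_n(k)^2\to0.
\end{equation}

By Theorem~\ref{main}, part 2), each element of $C(T^f)$ has the form $W_{\beta,g}$ with $g\in L^2$. Composing with an element of $\cT$, we may assume that $\int g\,d\mu=0$. By \eqref{approx} there is $0\le N<q_n$ with $\|\beta-N\alpha\|\le2/q_n$. The Fourier coefficient of $g+F^{(N)}$ at $k\ne0$ is
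$$\hat f(k)\,\frac{e(kN\alpha)-e(k\beta)}{e(k\alpha)-1}.$$
For $|k|<q_n$ its modulus is $\ll\|k\gamma\|\rho_n(k)$, by \eqref{Ftwo} and \eqref{low}. For $|k|\ge q_n$ its modulus is $\ll|\hat g(k)|+\|k\gamma\|\rho_n(k)$, by \eqref{Ftwo} and \eqref{high}. So \eqref{small} gives $\|g+F^{(N)}\|_2\to0$. Therefore $T^f_{cN}=W_{N\alpha,-F^{(N)}}$ tends to $W_{\beta,g}$. \qed

\head{Proof of Corollary~\ref{rat}}

If $v\nmid q_n$, then $\|q_n\gamma\|\ge1/v$. If $v\mid q_n$, then $\|q_n\gamma\|=0$ and $1/v\le\|q_{n-1}\gamma\|\le\frac12$. Hence $\tau>0$ if and only if $A_0<\infty$. The first hypothesis of Theorem~\ref{two}, part 4), holds if $A_1<\infty$, and the second holds if $A_1=\infty$. A meagre subgroup of a Polish group has uncountable index. This gives the table, and the description of $\cB_f$ is Lemma~\ref{series}. \qed

\section{\bf Questions}\label{quest}

{\bf Question 1.} In Theorem~\ref{two}, suppose that $a_{n+1}\|q_n\gamma\|$ is unbounded, but that $\|q_n\gamma\|\to0$ along every subsequence on which $a_{n+1}\to\infty$. When is $C(T^f)=\Cl(T^f)$? By part 1) of that theorem, this is the same as asking when $\Cl(T^f)$ is closed. The eigenvalue criterion of \cite{GP} suggests that the answer may depend on $a/b$.

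\medskip
{\bf Question 2.} Does Theorem~\ref{main}, part 3a), remain true for step roofs with incommensurable jumps?

\section{\bf Appendix. Smooth roofs, proof of Theorem~\ref{smooth}}

\head{Under the Diophantine condition, smooth roofs are tame}

Let $f$ be of class $C^r$, with $r$ finite, and assume that $\inf_qq^r\|q\alpha\|>0$. By Jackson's theorem, $F$ is within $O(q^{-r})$ of a trigonometric polynomial of degree less than $q$, which we may take with zero mean. Hence $\sum_{j<q}F(x+j/q)=O(q^{1-r})$ uniformly in $x$.

For $0\le j<q_n$ we have $|j\alpha-jp_n/q_n|\le\eta_n$, and $F$ is Lipschitz. So $\|F^{(q_n)}\|_\infty=O(q_n^{1-r}+q_n\eta_n)$. For $1\le m\le a_{n+1}<1/(q_n\eta_n)$, it follows that
$$\|F^{(mq_n)}\|_\infty=O\big((q_n^r\eta_n)^{-1}+1\big)=O(1).$$
Thus $f$ is tame, and Theorem~\ref{main}, part 2a), applies. This also covers $C^\infty$ roofs when $\alpha$ is not a Liouville number.

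\head{Construction of non-liftable elements}

Now let $1\le r\le\infty$ and $r_i=\min(r,i)$. Assume that the condition of Theorem~\ref{smooth} fails. Then $\liminf_nq_n^{r_i}\eta_n=0$ for every $i\ge1$. Choose $\chi_i\in C^\infty(\T)$ equal to $1_{[0,1/2[}$ outside a set of measure at most $1/i$.

We construct smooth functions $h_i$ and positive integers $\sigma_i,N_i$ by induction. Put $H_{i-1}=h_1+\cdots+h_{i-1}$, with $H_0=0$. Choose $0<\delta_i\le1/i$ such that $|H_{i-1}(x+d)-H_{i-1}(x)|\le1/i$ whenever $\|d\|\le\delta_i$. Choose an integer $\sigma_i\ge i$ with $\|\sigma_i\alpha\|\le\delta_i$. For an index $n=n_i$ to be fixed, put
$$h_i(x)=\sigma_i\chi_i(q_nx),\qquad\varphi_i=h_i\circ T-h_i,\qquad N_i=q_n\Big\lfloor\frac1{2q_n\eta_n}\Big\rfloor .$$
We have $\|\varphi_i\|_{C^{r_i}}=O(q_n^{r_i}\eta_n)$, with a constant independent of $n$. So we can fix $n$ such that $1/q_n\le\delta_i$, $q_n\eta_n\le1/(2i)$, and
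$$\|\varphi_i\|_{C^{r_i}}\le2^{-i-1}/\max(\sigma_1,\ldots,\sigma_i,N_1,\ldots,N_{i-1}).$$
Then $\|N_i\alpha\|\le\delta_i$ and $\|q_nN_i\alpha-\frac12\|\le1/i$.

The function $f=1+\sum_i\varphi_i$ is of class $C^r$, and $f\ge\frac12$. The above choices give, uniformly on $\T$,
$$f^{(\sigma_i)}=\sigma_i+o(1),\qquad f^{(N_i)}=N_i+h_i\circ T^{N_i}-h_i+o(1).$$
By the first relation and \eqref{times}, $T^f_{\sigma_i}\to Id$. Outside a set of measure $O(1/i)$ we have $h_i\circ T^{N_i}-h_i=\sigma_iK_i$, where
$$K_i(x)=1-2\cdot1_{[0,1/2[}(q_{n_i}x).$$
The function $K_i$ has variance $1$. So Lemma~\ref{nonlift} applies with $t_i=N_i$. It shows that $\Cl(T^f)$ is not closed, and in particular that $\Cl(T^f)\ne C(T^f)$. \qed

\end{document}
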